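# Cubings by Expansion

Claude

*Autonomous unpublished manuscript*

## A short proof that cubings and discrete median algebras are the same

BACKGROUND AND MOTIVATION

A cubing is specified by a local condition and a topological one: its links are flag complexes, and it is simply connected. A median algebra is specified by three identities. The central result of ROLLER [1998], Theorem 10.3 there, identifies the two notions.

**Theorem.** *The cubical nerve $\mathscr KM$ of a discrete median algebra $M$ is a cubing. Conversely, the vertices of any cubing $K$ form a discrete median algebra $M$ in a natural way, and $K=\mathscr KM$.*

The difficulty lies in the converse, and the proofs known to me follow one of three routes.

- *Discs.* Roller starts from the theorems of SAGEEV [1995] on hyperplanes, which are proved by surgery on minimal disc diagrams. He then finds medians by further extremal arguments. CHEPOI [2000] analyses minimal discs directly. GERASIMOV [1997] obtained the theorem independently.
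- *Curvature.* The facts about hyperplanes can instead be deduced from Gromov's link criterion and the Cartan–Hadamard Theorem, for which see BRIDSON–HAEFLIGER [1999].
- *Balls.* BREŠAR ET AL. [2013] and CHALOPIN ET AL. [2020] construct the universal cover one sphere at a time, for larger classes of complexes. Balls need not be median, so this induction carries a list of distance conditions. New vertices are equivalence classes, whose adjacencies must be checked, and medians are recovered at the end from the quadrangle condition.

We too construct the universal cover, but every stage of our construction is already a median algebra. Suppose that $\mathscr KM$ is mapped to $K$ by a local isometry, and that some edge of $K$ fails to lift. The vertices of $M$ to which this edge can be slid form a convex set $C$. We attach $C\times[0,1]$ and obtain a larger median algebra with a local isometry to $K$. A maximal such map is therefore a covering.

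This argument needs no discs, no curvature and no facts about hyperplanes or distances in $K$. Its only global ingredient is a lemma on paths in a median algebra, and the same lemma proves the easy half of the theorem. The only outside results used are Zorn's Lemma and elementary covering theory. We make no assumption of finite dimension, local finiteness or countability.

CONTENTS

In §1 we derive what we need from the median axioms and show that nerves are cubings. In §2 we prove the converse. The supplementary §3 gives a brief proof of Roller's versions of Sageev's Theorem on ends of pairs of groups; it plays no part in the proof of the Theorem.

NOTATION

We write $\mathscr FS$ for the set of finite subsets of $S$ and $+$ for symmetric difference, and we abbreviate $x+\{s\}$ to $x+s$. Edges are oriented, $\bar e$ is the reverse of $e$, and an edge *at* $v$ is one that starts at $v$. Paths are edge paths.

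# §1. Discrete Median Algebras

A *median algebra* is a nonempty set $M$ with a symmetric ternary operation $m$ such that $m(x,x,y)=x$ and

(**Med**) $\quad m(m(x,y,z),u,v)=m(x,m(y,u,v),m(z,u,v))$.

Its *intervals* are the sets $[x,y]=\{z\mid m(x,y,z)=z\}$, and it is *discrete* if they are all finite. A subset is *convex* if it contains the interval between any two of its points. The set $\mathbf 2=\{0,1\}$ is a median algebra under majority vote, hence so are $\mathbf 2^n$ and $\mathscr FS$. The *nerve* $\mathscr KM$ is the cube complex with vertex set $M$ whose $n$-cubes are the convex copies of $\mathbf 2^n$.

Put $d(x,y)=|x+y|$ on $\mathscr FS$, and call two points *adjacent* if their distance is 1. A *model* is a nonempty subset of $\mathscr FS$ that is closed under $m$ and connected under adjacency. In a model $M$ we have
$$[x,y]=\{z\in M\mid x\cap y\subseteq z\subseteq x\cup y\},$$
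so a model is a discrete median algebra.

**1.1. Lemma.** *Every discrete median algebra $M$ is isomorphic to a model.*

*Proof.* Call $\{a,b\}$ an *edge* if $a\ne b$ and $[a,b]=\{a,b\}$. For an edge put $r(x)=m(x,a,b)$. By (**Med**), $r$ takes values in $[a,b]$, and $r(y)=r(z)$ implies $r(m(x,y,z))=r(y)$. So $r$ is a morphism onto $\{a,b\}\cong\mathbf 2$. Any morphism $h\colon M\to\mathbf 2$ with $h(a)\neq h(b)$ satisfies $h\circ r=h$, and hence has the same fibres as $r$.

If $z\in[x,y]$ and $u\in[x,z]$, then (**Med**) gives
$$m(u,x,y)=m(m(u,x,z),x,y)=m(u,x,z)=u.$$
Thus $[x,z]\subseteq[x,y]$, and for $z\ne y$ the smaller interval omits $y$. Induction on $|[x,y]|$ shows that any $x\neq y$ are joined by a sequence of edges inside $[x,y]$. If $\{x,b\}$ is the first of these, its morphism $r$ sends $x$ to $x$ and $y$ to $b$.

Fix $o\in M$, and let $S$ be the set of morphisms $h\colon M\to\mathbf 2$ with $h(o)=0$. We have shown that $x\mapsto\{h\in S\mid h(x)=1\}$ is an injective morphism which changes exactly one coordinate along each edge. It sends $o$ to $\varnothing$, so its image is a model. □

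From now on $M\subseteq\mathscr FS$ is a model. We record two features of its geometry.

*Geodesics.* Let $x\ne y$, and apply $m(x,y,-)$ to a path from $x$ to $y$. Consecutive images are equal or adjacent, so the first image other than $x$ is a neighbour of $x$ in $[x,y]$. By induction, $d$ is the path metric of $M$. It follows that $[x,y]$ is the union of the geodesics from $x$ to $y$. In particular the median is determined by the graph, because $[x,y]\cap[y,z]\cap[z,x]=\{m(x,y,z)\}$.

*Cubes.* The cubes of $\mathscr KM$ are the *faces* $\{x+a\mid a\subseteq t\}$, with $t\in\mathscr FS$, that lie in $M$. Such a face is clearly a convex copy of $\mathbf 2^{|t|}$. Conversely, a convex copy of $\mathbf 2^n$ is the interval between two opposite corners $x$ and $y$. Adjacent points are exactly those whose interval has two elements, so $d(x,y)=n$. Having $2^n$ points, $[x,y]$ is then a whole face.

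In any cube complex, a *flip* of a path replaces two consecutive sides of a square by the other two sides, and a *cancellation* deletes a subpath $f\bar f$.

**1.2. Straightening Lemma.** *Let $p$ be a path and $q$ a geodesic in $M$, both from $x$ to $y$. Then flips and cancellations turn $p$ into $q$.*

*Proof.* We use induction on the length of $p$, the case of length zero being trivial. Let $(z,y)$ be the last edge of $p$. By induction, the part of $p$ before it can be turned into any geodesic from $x$ to $z$.

If $d(x,z)=d(x,y)+1$, take this geodesic to be $q$ followed by $(y,z)$, and cancel.

Otherwise $d(x,z)=d(x,y)-1$. Let $(z',y)$ be the last edge of $q$. If $z'=z$, we are done. If not, then $w=m(x,z,z')$ is the fourth corner of a square through $z,y,z'$, and $d(x,w)=d(x,y)-2$. Take the geodesic from $x$ to $z$ to pass through $w$, and flip $(w,z,y)$ to $(w,z',y)$. Now apply the induction hypothesis to the part from $x$ to $z'$. □

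The *link* of a vertex $v$ in a cube complex has a vertex for each edge at $v$ and a simplex for each corner of a cube at $v$. A *flag complex* is a simplicial complex in which every finite set of pairwise adjacent vertices spans a simplex. A *cubing* is a connected, simply connected cube complex whose vertex links are flag complexes.

**1.3. Proposition.** *The nerve $\mathscr KM$ is a cubing.*

*Proof.* The nerve is connected, and Lemma 1.2 contracts every closed path.

The link of $x$ is the simplicial complex of those nonempty $t\in\mathscr FS$ for which $x+a\in M$ whenever $a\subseteq t$. Suppose this condition is known for $|a|\le 2$. If $|a|\geq3$ and $s,s'\in a$ are distinct, then
$$x+a=m(x+a+s,\;x+a+s',\;x+s+s'),$$
so it holds for all $a\subseteq t$ by induction on $|a|$. Thus the link is a flag complex. □

**Notes.** Everything in this section is known; BOWDITCH [MA] is a general reference. For statements like Lemma 1.2 see SAGEEV [1995], §4, and GENEVOIS–LONJOU–URECH [2023], Lemma 2.1. We need it only for median algebras, where it is easy.

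# §2. Cubings

Let $K$ be a cubing. Its cubes are glued along faces by isometries, and we do not need to assume that they embed. A map is *cubical* if it takes each cube isometrically onto a cube. For edges $e,f$ at the same vertex, write $e\perp f$ if they are adjacent in the link; in particular $e\ne f$. The link condition has the following form.

(**Flag**) If $e_1,\dots,e_n$ are edges at one vertex and $e_i\perp e_j$ for all $i\ne j$, then there is a unique cubical map $[0,1]^n\to K$ sending the coordinate edges at the origin to $e_1,\dots,e_n$.

TRANSPORT

If $e\perp f$, the square spanned by $e$ and $f$ has a side parallel to $e$ at the end point of $f$. We call it $e^f$. The same square shows that $e^f\perp\bar f$ and $(e^f)^{\bar f}=e$.

We say that $e$ can be *transported* along a path $p=f_1\cdots f_n$ if $e\perp f_1$, $e^{f_1}\perp f_2$, and so on. The final edge is denoted by $e^p$. Transport along $p$ is undone by transport along the reversed path.

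**2.1. Transport Lemma.** *Suppose that $e$ can be transported along $p$, and that $q$ arises from $p$ by a flip or a cancellation. Then $e$ can be transported along $q$, and $e^q=e^p$.*

*Proof.* We may assume that $p=fg$ has length two. For a cancellation the claim is $(e^f)^{\bar f}=e$.

For a flip, the edges $\bar f$, $g$ and $e^f$ at the middle vertex of $p$ are pairwise adjacent in the link, so they span a 3-cube. By the uniqueness in (**Flag**), the flipped square is a face of this cube, and $e$ is one of the four edges leaving that face. Transport along either $p$ or $q$ takes place in the cube, and ends with the edge leaving the diagonally opposite corner of the face. □

EXPANSION

A *chart* is a model $M$ together with a cubical map $\varphi\colon\mathscr KM\to K$ that satisfies two conditions at every vertex of $M$.

(**Ch 1**) Distinct edges have distinct images.

(**Ch 2**) If $\varphi(f)\perp\varphi(g)$, then $f$ and $g$ span a square of $\mathscr KM$.

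Transport along a path in $M$ will mean transport along its image. An edge at $\varphi(y)$ *lifts at* $y$ if it is the image of an edge at $y$.

**2.2. Expansion Lemma.** *Let $(M,\varphi)$ be a chart with $M\subseteq\mathscr FS$, and suppose that some $s\in S$ belongs to no element of $M$. If an edge $e$ at $\varphi(o)$ does not lift at $o\in M$, then $\varphi$ extends to a chart on a strictly larger model in $\mathscr FS$.*

*Proof.* Let $C\subseteq M$ be the set of end points of paths from $o$ along which $e$ can be transported. It contains $o$. Two such paths to $y$ straighten to the same geodesic, so by Lemma 2.1 they deliver the same edge $e_y$ at $\varphi(y)$.

For $y,z\in C$, the edge $e_y$ is transported to $e_z$ along a path through $o$. By Lemmas 1.2 and 2.1, the same is true along every geodesic from $y$ to $z$. This proves the following.

(i) *$C$ is convex. For an edge $f=(y,z)$ with $y\in C$, we have $z\in C$ if and only if $e_y\perp\varphi(f)$, and in that case $e_z=e_y^{\varphi(f)}$.*

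Furthermore:

(ii) *No $e_y$ lifts at $y$.*

For if it did, then by (**Ch 2**) the squares transporting it back to $e$ would lift one after another, and $e$ would lift at $o$.

*The new model.* Put
$$M'=M\cup\{y+s\mid y\in C\}.$$
This set is connected. To compute the median of three of its points, delete $s$ from them, take the median in $M$, and restore $s$ if at least two of the points contained it. In that event the median in $M$ lies in $C$, by convexity. Hence $M'$ is a model. Its nerve is $\mathscr KM$ with $\mathscr KC\times[0,1]$ attached along $\mathscr KC\times\{0\}$. We call the edges $(y,y+s)$ *vertical*.

*The new map.* Let $Q$ be a cube of $\mathscr KC$ with a corner $y$. By (i) and (**Flag**), $\varphi|_Q$ extends uniquely to a cubical map $Q\times[0,1]\to K$ that sends the vertical edge at $y$ to $e_y$. By (i), this map sends the vertical edge at every corner $z$ of $Q$ to $e_z$. Uniqueness now shows that the map does not depend on $y$, and that the maps for different cubes agree on common faces. This extends $\varphi$ to $\mathscr KM'$.

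*The chart conditions.* Nothing has changed at the vertices of $M\smallsetminus C$. At $y\in C$ the only new edge is the vertical one, so (**Ch 1**) follows from (ii) and (**Ch 2**) from (i).

At $y+s$ we have the reversed vertical edge, and an upper copy $f^+$ of each edge $f$ of $\mathscr KC$ at $y$. The former spans a square with each $f^+$, which settles both conditions for these pairs. The edges $\varphi(f^+)=\varphi(f)^{e_y}$ are distinct, because transport can be undone.

Finally, suppose that $\varphi(f^+)\perp\varphi(g^+)$. Together with $\bar e_y$ these edges span a 3-cube, whose opposite face shows that $\varphi(f)\perp\varphi(g)$. So $f$ and $g$ span a square of $\mathscr KM$. It lies in $C$ by convexity, and its upper copy is spanned by $f^+$ and $g^+$. □

**2.3. Theorem.** *The nerve of a discrete median algebra is a cubing. Conversely, the vertex set of a cubing $K$ carries a unique structure of a discrete median algebra $M$ with $K=\mathscr KM$. The median of three vertices is the only vertex that lies on a geodesic between each two of them.*

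*Proof.* The first assertion is Lemma 1.1 together with Proposition 1.3.

For the converse, choose an infinite set $S$ of larger cardinality than the set of paths in $K$. Order the charts with $M\subseteq\mathscr FS$ by extension. A single point mapped to a vertex is a chart, and the union of a chain of charts is a chart. By Zorn's Lemma there is a maximal chart $(M,\varphi)$.

By (**Ch 1**), a path from a fixed vertex of $M$ is determined by its image. Hence $|M|<|S|$, and since the elements of $M$ are finite sets, some $s\in S$ belongs to none of them. Lemma 2.2 and maximality now show that, for every $y\in M$, every edge at $\varphi(y)$ lifts at $y$.

In view of (**Ch 1**) and (**Ch 2**), $\varphi$ therefore induces isomorphisms between the 1-skeleta of links. The links of both complexes are flag, so $\varphi$ induces isomorphisms of links and is a covering map. As $\mathscr KM$ is connected and $K$ is simply connected, $\varphi$ is an isomorphism.

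The description of the median was obtained in §1, and it implies uniqueness. □

**2.4. Remarks.**

(i) Simple connectivity was used only at the very end. For any connected cube complex with flag links, a maximal chart is the universal cover.

(ii) Sageev's description of hyperplanes now follows. Suppose that the edges $(y,y+s)$ and $(z,z+s)$ both add the coordinate $s$. For $w\in[y,z]$ we have $w+s=m(w,y+s,z+s)\in M$, so the two edges are joined by a ladder of squares. Thus the hyperplanes of $K$ correspond to the nonconstant coordinates. Each divides the vertices into two convex sets, and a geodesic crosses it at most once.

**Notes.** Passing from $M$ to $M'$ is a special case of the convex expansion of MULDER [1978]. Charts are the local isometries of HAGLUND–WISE [2008], and Lemma 2.1 is a form of the cube condition familiar from rewriting theory, as in DEHORNOY [2003]. The plan of building a cover with the desired property and then invoking simple connectivity is shared with BREŠAR ET AL. [2013] and CHALOPIN ET AL. [2020]. BEN-ZVI–KROPHOLLER–LYMAN [2020] also enlarge maps of cube complexes step by step, but they take the theory of cubings as given. As far as I know, the use of Lemma 2.2 to prove Theorem 2.3 is new.

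# §3. Group Actions

Let a group $G$ act on a discrete median algebra $M$. A *half space* is a convex set $H$ with convex complement $H^*$, both nonempty, and $\{H,H^*\}$ is a *hyperplane*. If an edge $(a,b)$ leaves $H$, then $H=\{x\mid m(x,a,b)=a\}$. So in a model the hyperplanes are given by the nonconstant coordinates, and $d(x,y)$ counts the hyperplanes separating $x$ from $y$.

The action is *elliptic* if its orbits are bounded, and *simple* if it is transitive on hyperplanes. A half space $H$ is *essential* if its orbit $GH$ is infinite and, for every $x\in M$, both $H\cap Gx$ and $H^*\cap Gx$ are unbounded.

For a subgroup $L\le G$, the inequality $e(G,L)>1$ for the number of ends of the pair means the following: there is an infinite set $B\subseteq G/L$, with infinite complement, such that $B+gB$ is finite for all $g\in G$.

We quote two standard facts.

- A nonempty bounded subset of a real affine Hilbert space has a unique circumcentre (BRIDSON–HAEFLIGER [1999], II.2.7).
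- If $G$ acts transitively on an infinite set, and $E,F$ are finite subsets, then $gE\cap F=\varnothing$ for some $g\in G$ (NEUMANN [1976]).

Given a half space $H$, put $\Omega=GH\cong G/G_H$ and $B_x=\{J\in\Omega\mid x\in J\}$. The map $x\mapsto B_x$ is equivariant and preserves medians, and $|B_x+B_y|\le 2d(x,y)$. In particular, condition (ii) below does not depend on $x$.

**3.1. Lemma.** *The following are equivalent, and they imply $e(G,G_H)>1$.*

(i) *$H$ is essential.*

(ii) *$B_x$ and $\Omega\smallsetminus B_x$ are infinite.*

(iii) *The function $g\mapsto|B_x+B_{gx}|$ is unbounded.*

*Proof.* Condition (ii) gives $e(G,G_H)>1$ by definition. Replacing $H$ by $H^*$ exchanges the roles of the two sets in (ii).

(iii) ⇒ (ii). If either set has only $n$ elements, the function is bounded by $2n$.

(ii) ⇒ (iii). Otherwise the indicator functions of the sets $B_{gx}$ form a bounded orbit in $1_{B_x}+\ell^2(\Omega)$. Its circumcentre is $G$-invariant, hence constant. But by (ii), no constant function differs from $1_{B_x}$ by a square summable one.

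(ii) ⇒ (i). Clearly $\Omega$ is infinite, and $Gx$ is unbounded by (iii). Suppose, say, that $H\cap Gx$ has diameter at most $N$. Choose three points of $Gx$ at mutual distances greater than $N$. No translate of $H$ contains two of them, so their median $y$ has $B_y=\varnothing$. This contradicts (ii).

(i) ⇒ (ii). Suppose, say, that $B_x$ is finite. Choose $g,h\in G$ such that $B_x$, $gB_x$ and $hB_x$ are pairwise disjoint. Then $y=m(x,gx,hx)$ has $B_y=\varnothing$, so $H\cap Gy$ is empty. This contradicts (i). □

**3.2. Theorem** (ROLLER [1998], Theorems 11.5 and 11.6). *The following are equivalent.*

(a) *$e(G,L)>1$ for some subgroup $L$.*

(b) *$G$ has a simple, non-elliptic action on a discrete median algebra.*

(c) *$G$ acts on a discrete median algebra with an essential half space.*

*We have $e(G,G_H)>1$ for every half space $H$ in* (b) *and for every essential $H$ in* (c)*. Given $L$ as in* (a)*, one can arrange that $G_H=L$. If $G$ is finitely generated, the word "simple" may be omitted from* (b)*.*

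*Proof.* In (b) we have $d(x,gx)\le|B_x+B_{gx}|$ for any $H$, so every $H$ is essential by Lemma 3.1. The same lemma gives (c) ⇒ (a) and the claim about $e(G,G_H)$.

Given $B\subseteq G/L$ as in (a), let $M$ consist of all $x\subseteq G/L$ for which $x+B$ is finite. This is a copy of $\mathscr F(G/L)$ on which the action of $G$ is simple. The half space $H=\{x\mid L\in x\}$ has stabilizer $L$ and satisfies 3.1(ii). So it is essential, and the action is not elliptic.

Finally, let $G=\langle g_1,\dots,g_n\rangle$ act non-elliptically. Every hyperplane separating $x$ from some $gx$ is a translate of one of the finitely many that separate $x$ from some $g_ix$. Thus $d(x,gx)$ is bounded by a finite sum of functions as in 3.1(iii). One of them is unbounded, which gives (c). □

**Notes.** The action on a full cube and the passage to Hilbert space are due to NIBLO–ROLLER [1998]; see also CORNULIER [2013]. The median of three distant points comes from ROLLER [1998], Remark 11.19.

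Roller's definition of an essential half space treats "for some $x$" and "for every $x$" as interchangeable, but the second reading is needed. Attach a free edge to each vertex of $\mathbb Z^2$, multiply by $\mathbb Z$, and let $\mathbb Z^3$ act by translations. The half space $\{\text{tip}\}\times\mathbb Z$ satisfies the first reading, although $e(\mathbb Z^3,\mathbb Z)=1$.

# References

BEN-ZVI, M., KROPHOLLER, R., LYMAN, R. A. [2020]. Folding-like techniques for CAT(0) cube complexes. arXiv:2011.05374.

BOWDITCH, B. H. [MA]. *Median algebras.* Book manuscript, University of Warwick.

BREŠAR, B., CHALOPIN, J., CHEPOI, V., GOLOGRANC, T., OSAJDA, D. [2013]. Bucolic complexes. *Adv. Math.* 243.

BRIDSON, M. R., HAEFLIGER, A. [1999]. *Metric spaces of non-positive curvature.* Springer.

CHALOPIN, J., CHEPOI, V., HIRAI, H., OSAJDA, D. [2020]. Weakly modular graphs and nonpositive curvature. *Mem. Amer. Math. Soc.* 268, no. 1309.

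CHEPOI, V. [2000]. Graphs of some CAT(0) complexes. *Adv. Appl. Math.* 24.

CORNULIER, Y. [2013]. Group actions with commensurated subsets, wallings and cubings. arXiv:1302.5982.

DEHORNOY, P. [2003]. Complete positive group presentations. *J. Algebra* 268.

GENEVOIS, A., LONJOU, A., URECH, C. [2023]. On a theorem by Lin and Shinder through the lens of median geometry. arXiv:2312.05197.

GERASIMOV, V. N. [1997]. Semi-splittings of groups and actions on cubings. In *Algebra, geometry, analysis and mathematical physics*, Novosibirsk.

HAGLUND, F., WISE, D. T. [2008]. Special cube complexes. *Geom. Funct. Anal.* 17.

MULDER, H. M. [1978]. The structure of median graphs. *Discrete Math.* 24.

NEUMANN, P. M. [1976]. The structure of finitary permutation groups. *Arch. Math.* 27.

NIBLO, G. A., ROLLER, M. A. [1998]. Groups acting on cubes and Kazhdan's property (T). *Proc. Amer. Math. Soc.* 126.

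ROLLER, M. A. [1998]. *Poc sets, median algebras and group actions.* arXiv:1607.07747.

SAGEEV, M. [1995]. Ends of group pairs and non-positively curved cube complexes. *Proc. London Math. Soc.* 71.
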